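\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\az}{alph}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sol}{sol}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\lra}{\leftrightarrows}
\newcommand{\wK}{\widetilde{K}}

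\title[Equations over Classes of Partially Commutative Groups]{On Systems of Equations over Classes of Partially Commutative Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20F10; Secondary 20F36, 20E08}
\keywords{Equations in groups, right-angled Artin group, Makanin-Razborov diagrams, accessibility}

\begin{document}

\begin{abstract}
Casals-Ruiz and Kazachkov describe the solutions of a system of equations over a partially commutative group (right-angled Artin group) by a Makanin-Razborov diagram that depends on the group. We show that, for a finite system, one effectively constructible diagram serves all the partially commutative groups, finitely generated or not, in which no set of standard generators spans a given direct power of $F_2$. This hypothesis cannot be weakened. For groups of bounded dimension, a common diagram exists for infinite systems too.
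\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To solve a system of equations over a group $\GG$ is to describe the set $\Hom(G,\GG)$, where $G$ is the group presented by the system. As a rule, the group $\GG$ is fixed in advance. Some of the best known descriptions, however, do not depend on it: the Smith normal form solves a linear system over all abelian groups at once. This paper asks to what extent the same is true of partially commutative groups.

\subsubsection*{\textbf{Free groups and free products}}
Building on the algorithm of G.~Makanin \cite{Mak}, A.~Razborov \cite{Raz} encoded the solutions of a system over a free group by a finite tree of groups, homomorphisms and automorphisms. Such Makanin-Razborov diagrams became a basic tool in the work of O.~Kharlampovich and A.~Myasnikov \cite{KM} and of Z.~Sela \cite{Sela}. For a coefficient-free system, one diagram serves the free groups of all ranks. E.~Jaligot and Z.~Sela \cite{JS} went further, and attached to a finitely presented group a single diagram for its homomorphisms to all free products.

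\subsubsection*{\textbf{Partially commutative groups}}
V.~Diekert and A.~Muscholl \cite{DM} proved that one can decide whether a system over a finitely generated partially commutative group $\GG$ has a solution. M.~Casals-Ruiz and I.~Kazachkov constructed Makanin-Razborov diagrams over $\GG$ in \cite{CK}, and used them in \cite{CK2} to embed limit groups over $\GG$ into graph towers. A description of the solution set as an EDT0L language is given in \cite{DJKT}. All these constructions start from the commutation graph of $\GG$, and their output depends on it.

The attempt to remove this dependence led to Problem 1 of \cite{CK2}: does some finitely generated partially commutative group contain all $m$-generated subgroups of all partially commutative groups? It is solved in \cite{CK2} under a bound on a parameter called the width. A.~Minasyan \cite{Min} showed that in general the answer is negative, by examples that require unbounded dimension.

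\subsubsection*{\textbf{Accessibility}}
Bounds that depend on the source of a homomorphism rather than on its target are the subject of accessibility theory. M.~Dunwoody \cite{Dun} bounded the number of disjoint non-parallel tracks in a finite $2$-complex. B.~Beeker and N.~Lazarovich \cite{BL} extended this to systems of tracks with boundedly many pairwise crossing members. For finitely generated groups acting on trees there are the theorems of P.~Linnell \cite{Lin}, R.~Weidmann \cite{Wei} and M.~Hill \cite{Hill}.

\bigskip

We determine exactly which classes of partially commutative groups have a common Makanin-Razborov diagram for every finite system. The relevant invariant is the \emph{product rank}, the largest $k$ such that some $2k$ standard generators span the direct power $F_2^k$ of the free group of rank two. It is at most the dimension and may be much smaller. For instance, every commutation graph without induced squares gives product rank at most one, whatever the size of its cliques.

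The plan is to prove that every homomorphism $G\to\GG$ factors as $G\to\HH\to\GG$, where $\HH$ is a partially commutative group with boundedly many generators and the second map is a \emph{substitution}. This means that it replaces the generators of $\HH$ by words, commuting generators being replaced by words in commuting alphabets. No equations have to be solved in order to list the substitutions. The theorem of \cite{CK}, which we use as it stands, is then applied to the finitely many possible groups $\HH$.

If $G$ is finitely presented \emph{and} the dimension is bounded, such a factorisation can be deduced from \cite{BL}. The work lies in removing either of these two assumptions.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:walls} we encode a homomorphism by a system of labelled walls in $G$. In Section \ref{sec:dim} we bound the number of orbits of walls in terms of the dimension of $\GG$ and the number of generators of $G$. This also solves Problem 1 of \cite{CK2} in bounded dimension.

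If only the product rank is bounded, the number of orbits of walls is unbounded. In Section \ref{sec:rank} we prove that the relation ``do not cross'' nevertheless satisfies a uniform chain condition, and use this to reduce to bounded dimension. Section \ref{sec:lower} shows that the bound on the product rank is necessary, and Section \ref{sec:main} assembles the diagram.

Our main result is the following; see Theorem \ref{thm:main} for the full statement.

\begin{thm*}
Let $G$ be a group and let $\cC$ be a class of partially commutative groups, not necessarily finitely generated. Suppose that either
\begin{enumerate}
\item $G$ is finitely presented and the product rank is bounded on $\cC$, or
\item $G$ is finitely generated and the dimension is bounded on $\cC$.
\end{enumerate}
Then a single finite rooted tree, which depends only on $G$ and on the bound, describes $\Hom(G,\GG)$ for all $\GG\in\cC$. Each homomorphism is a composition of maps read along a branch, followed by a substitution, and only this last factor involves $\GG$. The tree can be computed from a finite presentation of $G$ and the bound. The same holds for systems with coefficients.

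Conversely, if the product rank is unbounded on $\cC$, then no such tree exists for the equation $[x,y][z,t]=1$.
\end{thm*}

\begin{rem*}
For finite systems the criterion is thus necessary and sufficient. One case is not settled here: that of a finitely generated group $G$ with no finite presentation and a class of bounded product rank but unbounded dimension.
\end{rem*}

\section{Preliminaries}\label{sec:prelim}

Maps are composed from right to left. The \emph{length} of a chain of sets is the number of its strict inclusions. A finite family of sets is \emph{listed increasingly} if no member precedes a member that it properly contains. Any two such lists differ by a sequence of exchanges of adjacent incomparable members. Two partitions of a set into two parts \emph{cross} if each part of the first meets each part of the second.

\subsection{Partially commutative groups}
Let $\mathcal G$ be a simplicial graph with vertex set $\cA$, possibly infinite. The group $\GG=\GG(\mathcal G)$ is generated by the elements of $\cA$, called \emph{letters}, subject to the relations that adjacent letters commute. A subgroup generated by letters is a \emph{canonical parabolic} subgroup. It is partially commutative and is a retract of $\GG$. Its conjugates are called \emph{parabolic}.

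\begin{lem}[see \cite{DKR}, \cite{AM}]\label{lem:parab}
Let $\GG$ be finitely generated. Any intersection of parabolic subgroups is parabolic. A parabolic subgroup contained in a canonical parabolic subgroup $P$ is conjugate within $P$ to a canonical one.
\end{lem}

The \emph{dimension} of $\GG$ is the supremum of the sizes of the cliques of $\mathcal G$. The \emph{product rank} of $\GG$ is the supremum of the numbers $k$ for which there are letters $a_1,b_1,\dots,a_k,b_k$ such that $[a_i,b_i]\ne1$ for all $i$, while $a_i,b_i$ commute with $a_j,b_j$ for $i\ne j$. Such letters are automatically distinct.

For example, take pairwise commuting letters $x_1,\dots,x_r$ and pairwise commuting letters $y_1,\dots,y_r$, and let $x_i$ commute with $y_j$ exactly when $i>j$. This group has dimension $r$ and product rank $1$, and no two of its letters have the same centraliser.

We write $\az(u)$ for the set of letters in a geodesic word for $u\in\GG$. Elements $u,v$ \emph{commute letterwise} if each letter of $\az(u)$ commutes with each letter of $\az(v)$. If moreover $\az(u)\cap\az(v)=\emptyset$, we write $u\lra v$.

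\begin{defn}
A homomorphism $\psi:\GG(\Theta)\to\GG$ is a \emph{substitution} if $\psi(x)$ and $\psi(y)$ commute letterwise whenever $x$ and $y$ are adjacent in $\Theta$. It is a \emph{disjoint substitution} if $\psi(x)\lra\psi(y)$ for all such $x,y$.
\end{defn}

Thus a substitution is obtained by choosing sets $\cA_x\subseteq\cA$ which commute elementwise for adjacent vertices of $\Theta$, and sending each $x$ to an arbitrary element of $\langle\cA_x\rangle$. If $\psi$ is a substitution and $\psi'$ is a disjoint substitution, then $\psi\psi'$ is a substitution.

\subsection{Half-spaces}
The group $\GG$ is the vertex set of a CAT(0) cube complex, the universal cover of its Salvetti complex. Each hyperplane divides $\GG$ into two \emph{half-spaces}. All the edges that leave a half-space $\fu$ have the same label $a(\fu)\in\cA^{\pm1}$, and the underlying letter is the \emph{type} of $\fu$. We use three standard facts, see \cite{Sag}, \cite{HW}.
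\begin{itemize}
\item[(H1)] The geodesic words for $g^{-1}g'$ are exactly the words $a(\fu_1)\cdots a(\fu_r)$, where $\fu_1,\dots,\fu_r$ is an increasing list of all the half-spaces that contain $g$ but not $g'$.
\item[(H2)] Crossing hyperplanes have distinct commuting types.
\item[(H3)] The stabiliser of a half-space of type $a$ is conjugate to the subgroup generated by the letters adjacent to $a$.
\end{itemize}

\subsection{Graph products}
Elements of a graph product of groups $G_v$ are written as words whose \emph{syllables} are non-trivial elements of the vertex groups. A \emph{shuffle} exchanges consecutive syllables from adjacent vertices. A word is \emph{reduced} if no sequence of shuffles brings together two syllables from the same vertex. By the normal form theorem of E.~Green \cite{Green}, every element has a reduced word, which is unique up to shuffles. The following consequence is well known.

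\begin{lem}\label{lem:gp}
Let $w_1,w_2,w_3$ be reduced words with $w_1w_2w_3=1$. Then $w_1w_2$ can be transformed into $w_3^{-1}$ by shuffles, cancellations of consecutive mutually inverse syllables and, for each vertex $v$, at most one multiplication in $G_v$ of a syllable of $w_1$ by a syllable of $w_2$.
\end{lem}
\begin{proof}
Call a syllable initial (terminal) if it can be shuffled to the beginning (end) of its word. Cancel a terminal syllable of $w_1$ against an initial syllable of $w_2$ for as long as this is possible. Let $J$ be the set of vertices that now supply both a terminal syllable of the first word and an initial syllable of the second. The set $J$ is a clique. Multiplying these pairs of syllables we get a word $uzu'$, where $z$ has one syllable for each vertex of $J$, and both $uz$ and $zu'$ are reduced. If a syllable of $u$ could be brought together with a syllable of $u'$ from the same vertex, this vertex would lie in $J$ and be adjacent to every vertex of $J$, which is absurd. Hence $uzu'$ is reduced, and it differs from $w_3^{-1}$ by shuffles.
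\end{proof}

\subsection{Tracks}\label{ss:tracks}
A finite presentation $G=\langle S\mid R\rangle$ is \emph{triangular} if all relators have length three (they need not be reduced) and every generator occurs in a relator. Any finite presentation can be effectively made triangular by adding generators. Put $n=|R|$, so that $|S|\le3n$. Let $K$ be the presentation complex and let $\wK$ be its universal cover, whose vertex set is $G$.

A \emph{pattern} in $K$ or $\wK$ is a subset that avoids the vertices and meets each triangle in finitely many disjoint arcs, each joining two different sides. A \emph{track} is a connected pattern. As $\wK$ is simply connected, every track in $\wK$ is two-sided and has exactly two complementary components, see \cite{Dun}, \cite{DD}.

A pattern $P\subset K$ cuts each triangle into \emph{strips}, which lie between two parallel arcs, and at most four other pieces. A component of $K\setminus P$ is \emph{thin} if all its pieces are strips, and \emph{thick} otherwise. A \emph{band} is a component of the union of $P$ and the thin components. Thin components are interval bundles without vertices. Hence a lift of a band to $\wK$ is a row of tracks in which consecutive tracks bound a product region, and all of these tracks induce the same partition of $G$. We need the count of Kneser and Dunwoody in the following form.

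\begin{lem}[cf. \cite{Dun}]\label{lem:kneser}
A pattern in $K$ has at most $4n$ thick components and at most $6n$ bands.
\end{lem}
\begin{proof}
The first bound is clear. Every band contains a track $\tau$ with a thick component on one side. If all the pieces adjacent to $\tau$ on that side were strips, they would make up the whole component. So some arc of $\tau$ borders a piece that is not a strip. Each triangle has at most six such arcs.
\end{proof}

\subsection{The solution tree over a fixed group}
An \emph{$\HH$-group} is a group with a designated copy of $\HH$, and \emph{$\HH$-homomorphisms} restrict to the identity on this copy.

\begin{thm}[Casals-Ruiz and Kazachkov, {\cite[Section 9]{CK}}]\label{thm:CK}
Let $\HH$ be a finitely generated partially commutative group and let $\widehat G$ be a finitely generated $\HH$-group. There is a finite rooted tree $T_{\sol}(\widehat G,\HH)$ with the following properties.
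\begin{enumerate}
\item The root carries $\widehat G$. The inner vertices carry coordinate groups over $\HH$, each with a recursive group of $\HH$-automorphisms. The edges carry $\HH$-homomorphisms, directed away from the root.
\item A leaf $w$ carries a finitely generated partially commutative group $\GG_w$, of which $\HH$ is a canonical parabolic subgroup. The \emph{solutions associated to $w$} are the retractions $\GG_w\to\HH$ that send each remaining letter into a canonical parabolic subgroup prescribed for that letter.
\item $\Hom_\HH(\widehat G,\HH)$ consists of the compositions of the homomorphisms along a branch, interleaved with automorphisms from the groups at its vertices and followed by a solution associated to its leaf.
\end{enumerate}
The tree can be effectively constructed from $\HH$ and a finite presentation of $\widehat G$.
\end{thm}

\section{Reducing homomorphisms to wall structures}\label{sec:walls}

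In this section $G$ is a group with a finite generating set $S$, and $\varphi:G\to\GG$ is a homomorphism. We show how to factor $\varphi$ through a partially commutative group whose letters are orbits of walls in $G$. The idea of reading a homomorphism off a system of walls is due to J.~Crisp and B.~Wiest \cite{CW} and to F.~Haglund and D.~Wise \cite{HW}.

\subsection{Definition of wall structures}
A \emph{wall} is a partition of $G$ into two non-empty \emph{sides}. If two sides both contain $g$ and both miss $g'$, then either they are nested or their walls cross.

\begin{defn}
A \emph{wall structure} for $\varphi$ is a set $\cW$ of walls, invariant under left multiplication, together with a \emph{label} $\ell(U)\in\GG\setminus\{1\}$ for every side $U$, such that:
\begin{itemize}
\item[(W1)] $\ell(gU)=\ell(U)$ for all $g\in G$, and $\ell(G\setminus U)=\ell(U)^{-1}$;
\item[(W2)] if the walls of $U$ and $V$ cross, then $\ell(U)\lra\ell(V)$;
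\item[(W3)] for $s\in S$, only finitely many sides contain $1$ but not $s$, and if $U_1,\dots,U_r$ is an increasing list of them, then $\varphi(s)=\ell(U_1)\cdots\ell(U_r)$, with no cancellation in the product.
\end{itemize}
\end{defn}

Every wall separates the ends of an edge of the Cayley graph, so the set $\cO$ of orbits of walls is finite. An orbit $\alpha$ has a label $\ell(\alpha)$, defined up to inversion. We say that orbits $\alpha$ and $\beta$ \emph{cross} if some wall of $\alpha$ crosses some wall of $\beta$. Otherwise we write $\alpha\perp\beta$. By (W2), $\alpha\perp\alpha$ for all $\alpha$.

A factorisation $\varphi=\psi\theta$ through a partially commutative group is said to \emph{respect letters} if $\theta(s)$ is a letter whenever $s\in S$ and $\varphi(s)$ is a letter. This property will take care of coefficients.

\begin{prop}\label{prop:factor}
Let $\Theta$ be a graph with vertex set $\cO$ such that crossing orbits are adjacent and the labels of adjacent orbits commute letterwise. Then there is a factorisation $\varphi=\psi\theta$ through $\GG(\Theta)$ that respects letters, where $\psi$ is a substitution with $\psi(\alpha)=\ell(\alpha)^{\pm1}$ for all $\alpha\in\cO$.
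\end{prop}
\begin{proof}
Since $\GG$ is torsion-free, (W1) shows that no element of $G$ exchanges the sides of a wall. So the sides of the walls of $\alpha\in\cO$ form two orbits. Put $x(U)=\alpha$ on one of them and $x(U)=\alpha^{-1}$ on the other, choosing $x(U)=\alpha$ if $\ell(U)$ is a letter. The rule $\psi(x(U))=\ell(U)$ defines a substitution.

For $g,g'\in G$, let $c(g,g')\in\GG(\Theta)$ be the product of the elements $x(U)$ over an increasing list of the sides that contain $g$ but not $g'$. Incomparable members of the list give commuting letters, so the choice of the list does not matter.

Let $g_0,g_1,g_2\in G$, and let $y_i$ be the analogous product over the sides that contain $g_i$ and neither of the other two elements. Among the sides that contain $g_0$ but not $g_1$, those that miss $g_2$ may be listed before those that contain $g_2$. Hence $c(g_0,g_1)=y_0y_1^{-1}$. In the same way $c(g_1,g_2)=y_1y_2^{-1}$ and $c(g_0,g_2)=y_0y_2^{-1}$, so that
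$$c(g_0,g_2)=c(g_0,g_1)\,c(g_1,g_2).$$
As $c$ is $G$-invariant, $\theta(g)=c(1,g)$ is a homomorphism. By (W3), $\psi\theta=\varphi$. If $\varphi(s)$ is a letter, then $r=1$ in (W3), and $\theta(s)$ is a letter.
\end{proof}

\subsection{Two constructions}
Both of our wall structures come from the next lemma, which gathers the half-spaces that define the same wall into one label.

\begin{lem}\label{lem:gather}
Let $\cP$ be a set of pairs $(U,\fu)$, where $U$ is a non-empty proper subset of $G$ and $\fu$ is a half-space of $\GG$. Suppose that $\cP$ is invariant under $G$ and under taking the complements of both entries, and that the following hold.
\begin{itemize}
\item[(P1)] For each edge $(g,g')$ of the Cayley graph, the map $(U,\fu)\mapsto\fu$ is a bijection from the pairs with $g\in U$, $g'\notin U$ onto the half-spaces that contain $\varphi(g)$ but not $\varphi(g')$.
\item[(P2)] If $(U,\fu)$ and $(V,\fv)$ are two such pairs for one edge and $\fu\subseteq\fv$, then $U\subseteq V$.
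\item[(P3)] If $(U,\fu),(V,\fv)\in\cP$ and the walls of $U$ and $V$ cross, then so do the hyperplanes of $\fu$ and $\fv$.
\end{itemize}
Let $\ell(U)$ be the product of the elements $a(\fu)$ over an increasing list of the half-spaces $\fu$ with $(U,\fu)\in\cP$. Then the sets $U$, so labelled, form a wall structure for $\varphi$.
\end{lem}
\begin{proof}
Some edge $(g,g')$ leaves $U$. By (P1), the half-spaces paired with $U$ all contain $\varphi(g)$ and miss $\varphi(g')$. So they are finite in number, and $\ell(U)$ is well defined by (H2). Property (W1) is clear.

List the pairs for the edge $(1,s)$ increasingly in $U$ and, for equal $U$, increasingly in $\fu$. By (P2), the half-spaces are then listed increasingly. By (P1) and (H1), they spell a geodesic word for $\varphi(s)$, and the labels are consecutive non-empty subwords of this word. This proves (W3) and shows that the labels are non-trivial. Finally, (W2) follows from (P3) and (H2).
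\end{proof}

\subsubsection*{The hyperplane structure}
Take all the pairs $(\varphi^{-1}(\fu),\fu)$ whose first entry is a non-empty proper subset of $G$. Conditions (P1)--(P3) are evident.

\subsubsection*{The track structure}
Let $S$ be the generating set of a triangular presentation of $G$. Choose a geodesic word for each $\varphi(s)$. On each edge $(g,gs)$ of $\wK$ mark, equivariantly and in the order given by this word, one point for every hyperplane that separates $\varphi(g)$ from $\varphi(gs)$. A hyperplane is marked either on no side of a triangle or on exactly two sides. In the latter case join the two marks by a straight segment. The segments of one hyperplane form a pattern in $\wK$ that meets each edge at most once.

Consider a track of this pattern and one of its two sides. Let $U$ be the set of vertices on that side. In each triangle that it meets, the track divides the vertices in the same way as the hyperplane does. So the chosen side determines a half-space $\fu$. Let $\cP$ consist of all the pairs $(U,\fu)$ obtained in this way.

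Condition (P1) holds by construction. If two segments in a triangle intersect, their ends alternate along its boundary, and so their hyperplanes cross. Thus distinct tracks are disjoint unless their hyperplanes cross. Disjoint tracks define non-crossing walls, which gives (P3). If disjoint tracks meet a common edge, their sides are nested in the order in which the edge meets them, which gives (P2).

\section{Groups of bounded dimension}\label{sec:dim}

The goal of this section is the theorem below, in which no assumption is made on the relations of $G$. Define
$$C(m,0)=0,\qquad C(m,d)=\bigl(3(m+1)2^{C(m,d-1)}+1\bigr)^d.$$

\begin{thm}\label{thm:dim}
Let $G$ be generated by a set $S$ of at most $m$ elements, and let $\GG$ have dimension at most $d$. Every homomorphism $\varphi:G\to\GG$ has a factorisation $\varphi=\psi\theta$ through a partially commutative group $\HH$ with at most $C(m,d)$ letters and of dimension at most $d$. The map $\psi$ is a disjoint substitution and the factorisation respects letters.
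\end{thm}

By Ramsey's theorem, it will be enough to bound the size of a set of pairwise non-crossing orbits of walls. Such a set defines an action on a tree. Chains of edge stabilisers of this action are controlled by the theorem in dimension $d-1$.

\subsection{Actions on trees}
Let a group $H$ act on a tree $T$ without inversions. Call a subgroup \emph{closed} if it is the pointwise stabiliser of a non-empty set of edges. The next proposition is a variant of Hill's theorem \cite{Hill}. The exponential weights are taken from his work, and the scheme of the argument from Dunwoody's folding proof of Linnell's inequality \cite{Dun2}. We give a proof of the form that we need.

\begin{prop}\label{prop:acc}
Suppose that $H$ is generated by $m$ elements and that all chains of closed subgroups have length at most $h$. Suppose that $T$ is the convex hull of the orbit $Hx$ of a vertex, and that every vertex outside $Hx$ has valence at least three. Then $T$ has at most $3(m+1)2^h$ orbits of edges.
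\end{prop}
\begin{proof}
For $A\le H$, let $\Fix(A)$ be the set of edges of $T$ fixed by $A$. If it is empty, put $\omega(A)=0$. Otherwise put $\omega(A)=2^{\delta}$, where $\delta\le h$ is the greatest length of an ascending chain of closed subgroups that starts at the pointwise stabiliser of $\Fix(A)$. Thus $\omega(A)$ depends only on $\Fix(A)$, and
\begin{equation}\label{eq:half}
\text{if } E\le A, \text{ then } \Fix(A)=\Fix(E) \text{ or } \omega(A)\le\tfrac12\,\omega(E).
\end{equation}
It follows that
\begin{equation}\label{eq:super}
\omega(A)+\omega(B)\le\omega(E)+\omega(\langle A,B\rangle)\quad\text{whenever } E\le A\cap B.
\end{equation}
Indeed, if $\Fix(A)=\Fix(E)$, then $\Fix(\langle A,B\rangle)=\Fix(B)$ and equality holds. The same applies with $A$ and $B$ exchanged. In the remaining case we use (\ref{eq:half}) twice.

Consider connected $H$-graphs $\Gamma$ with finitely many orbits of cells, equipped with an equivariant map $f:\Gamma\to T$ that takes edges to edges. Put
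$$\chi(\Gamma)=\sum_{e}\omega(H_e)-\sum_{v}\omega(H_v),$$
where the sums run over representatives of the orbits of edges and of vertices of $\Gamma$, and $H_e$, $H_v$ are their stabilisers.

\emph{Step 1: $\chi(T)\le m2^h$.} Start with the vertex set $Hx$. For every generator $s$ with $sx\ne x$, attach a free orbit of paths from $gx$ to $gsx$, subdivided like the corresponding geodesics of $T$. Each orbit of paths contributes $\omega(1)$, so this graph has $\chi\le m2^h$. Among all $\Gamma$ with $\chi(\Gamma)\le m2^h$, choose one with the fewest orbits of edges.

Let $e$ be an edge of $\Gamma$ with ends $v$ and $u$, and let $A=H_v\cap H_{f(e)}$. Pass to the quotient of $\Gamma$ in which the stabiliser of $e$ is enlarged to $A$ and that of $u$ to $\langle H_u,A\rangle$. By (\ref{eq:super}) with $E=H_e$, this does not increase $\chi$. Repeat the operation, running cyclically through the orbits of oriented edges, and pass to the direct limit. By (\ref{eq:half}), the sets $\Fix$ stabilise along every ascending chain of subgroups, so the limit still has $\chi\le m2^h$. We may therefore assume that
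\begin{equation}\label{eq:sat}
H_e=H_v\cap H_{f(e)}\quad\text{for every edge $e$ of $\Gamma$ and each end $v$ of $e$.}
\end{equation}

Suppose that distinct edges $e_1$, $e_2$ with a common end $v$ have the same image in $T$, and let $u_1$, $u_2$ be their other ends. By (\ref{eq:sat}) they have the same stabiliser $E$. They lie in different orbits, since an element taking $e_1$ to $e_2$ would fix $f(e_1)$ and $v$, and so would lie in $E$. Identify $ge_1$ with $ge_2$ and $gu_1$ with $gu_2$ for all $g\in H$. If $u_1$ and $u_2$ lie in different orbits, then $\chi$ changes by
$$-\omega(E)+\omega(H_{u_1})+\omega(H_{u_2})-\omega(\langle H_{u_1},H_{u_2}\rangle)\le0.$$
If they lie in the same orbit, it changes by at most $-\omega(E)+\omega(H_{u_1})\le0$. Both cases contradict the choice of $\Gamma$.

Hence $f$ is locally injective, and so injective. Its image is connected and, in all the graphs above, may be required to contain $Hx$. So $f$ is an isomorphism, and $\chi(T)\le m2^h$.

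\emph{Step 2: counting edges.} For a vertex $v$ of $T$, let $n_v$ be the number of $H_v$-orbits of edges at $v$. Put
$$\lambda(v)=\tfrac12\sum_e\omega(H_e)-\omega(H_v),$$
where $e$ runs over representatives of these orbits. Then $\chi(T)$ is the sum of $\lambda(v)$ over the orbits of vertices.

We claim that $\lambda(v)\ge n_v/6$ if $v$ has valence at least three. This is clear if $\omega(H_v)=0$. Let $w=\omega(H_v)\ge1$. Then $H_v$ fixes an edge at $v$. Every edge $e$ at $v$ has $\omega(H_e)\ge w$, and $\omega(H_e)\ge2w$ if $H_v$ does not fix $e$. If $n_v\ge3$, then $\lambda(v)\ge(n_v/2-1)w\ge n_v/6$. Otherwise $n_v=2$ and one of the two orbits is not fixed, so $\lambda(v)\ge w/2\ge n_v/6$.

In any case $\lambda(x)\ge n_x/6-2^h$. If $T$ has $N$ orbits of edges, the numbers $n_v$ add up to $2N$. Hence $N/3-2^h\le m2^h$.
\end{proof}

\subsection{Induction on the dimension}

\begin{prop}\label{prop:ind}
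Let $\GG$ be finitely generated and of dimension at most $d$, and let $H\le\GG$ be generated by $m$ elements. Then:
\begin{itemize}
\item[(A$_d$)] the hyperplane structure of the inclusion $H\to\GG$ has at most $C(m,d)$ orbits of walls;
\item[(B$_d$)] every chain of subgroups of the form $H\cap P$, with $P$ parabolic, has length at most $C(m,d)$.
\end{itemize}
\end{prop}
\begin{proof}
Both statements are trivial for $d=0$.

\emph{(A$_d$) implies (B$_d$).} Let $H\cap P_0\subsetneq\dots\subsetneq H\cap P_N$. Replacing $P_i$ by $\bigcap_{j\ge i}P_j$, we may assume that the $P_i$ are nested. By Lemma \ref{lem:parab}, applied from the top down, we may conjugate $H$ and all the $P_i$ by one element so that all the $P_i$ become canonical. By (H1), an element $g\in H$ then lies in $P_i$ if and only if every wall that separates $1$ from $g$ has its label in $P_i$. So the set of orbits with label in $P_i$ determines $H\cap P_i$, and it grows strictly with $i$. Thus $N\le|\cO|$.

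\emph{(B$_{d-1}$) implies (A$_d$).} By (W2), a set of pairwise crossing orbits has at most $d$ members.

Let $I$ be a non-empty set of pairwise non-crossing orbits. Their walls are the edges of a dual tree $T$, see \cite{DD}, \cite{Sag}, on which $H$ acts without inversions. There is a vertex $x$ such that an edge separates $gx$ from $g'x$ exactly when its wall separates $g$ from $g'$. As all sides are non-empty, $T$ is the convex hull of $Hx$. As distinct edges are distinct partitions of $H$, no vertex outside $Hx$ has valence two. So all such vertices have valence at least three.

The stabiliser of a side $U$ permutes the finitely many half-spaces $\fu$ with $H\cap\fu=U$ and preserves their types. By (H2), those of a given type are totally ordered by inclusion, so each of them is fixed. Hence, by (H3), the stabiliser of an edge $e$ of $T$ is $H\cap P_e$, where $P_e$ is a parabolic subgroup of dimension at most $d-1$.

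Any finite chain of closed subgroups lies in one such stabiliser. By Lemma \ref{lem:parab}, it has the form $H\cap P_0\subsetneq\dots\subsetneq H\cap P_N$, where the $P_i$ are nested parabolic subgroups of $P_e$. Let $r:\GG\to P_e$ be a retraction. The group $r(H)$ is generated by $m$ elements and contains $H\cap P_e$. So the subgroups $r(H)\cap P_i$ are distinct as well, and $N\le C(m,d-1)$ by (B$_{d-1}$).

Proposition \ref{prop:acc} now gives $|I|\le L$, where $L=3(m+1)2^{C(m,d-1)}$. By the Erd\H{o}s--Szekeres bound in Ramsey's theorem, $|\cO|\le\binom{L+d}{d}\le(L+1)^d=C(m,d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
We may replace $G$ by $\varphi(G)$, and $\GG$ by a finitely generated canonical parabolic subgroup that contains it. Take the hyperplane structure, and let $\Theta$ be the graph on $\cO$ whose edges are the crossing pairs. Propositions \ref{prop:factor} and \ref{prop:ind} give a factorisation through $\HH=\GG(\Theta)$ with the stated number of letters. By (W2), the substitution is disjoint and $\HH$ has dimension at most $d$.
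\end{proof}

If $\varphi$ is injective, then so is $\theta$. Taking the free product of all the possible groups $\HH$, we obtain the following answer to Problem 1 of \cite{CK2}. By \cite{Min}, it fails without the bound on the dimension.

\begin{cor}
For all $m$ and $d$ there is a finitely generated partially commutative group of dimension at most $d$ that contains every $m$-generated subgroup of every partially commutative group of dimension at most $d$.
\end{cor}

\section{Groups of bounded product rank}\label{sec:rank}

We now allow the dimension to be arbitrary. The result of this section is the following.

\begin{thm}\label{thm:rank}
There is a computable function $D(n,k)$ with the following property. Let $G=\langle S\mid R\rangle$ be a triangular presentation with $n$ relators, and let $\GG$ have product rank at most $k$. Every homomorphism $\varphi:G\to\GG$ has a factorisation $\varphi=\psi\theta$ through a partially commutative group $\HH$ with at most $D(n,k)$ letters and of product rank at most $k$. The map $\psi$ is a substitution and the factorisation respects letters.
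\end{thm}

We fix $G$, $\GG$ and $\varphi$ for the rest of the section and work with the track structure of $\varphi$.

\subsection{A chain condition for tracks}
We first redraw the walls so that they do not intersect needlessly. On each edge $(g,gs)$ of $\wK$ mark, equivariantly, one point for every wall that separates its ends. Order the marks according to an increasing list of the sides that contain $g$. In each triangle join the two marks of each wall by a straight segment. Every wall comes from a track that meets the same edges and triangles, so it is again drawn as a single track.

\emph{Two distinct walls cross if and only if their new tracks meet.} Disjoint tracks certainly define non-crossing walls. Conversely, take two non-crossing walls that both pass through a triangle with vertices $g_0,g_1,g_2$. If both cut off $g_0$, then their sides containing $g_0$ are nested, and the marks come in the same order on both edges at $g_0$. If the first cuts off $g_0$ and the second cuts off $g_1$, then the side of the first that contains $g_0$ misses $g_2$. It is therefore the smaller of the two sides that contain $g_0$, and its mark on the edge $(g_0,g_1)$ is nearer to $g_0$. In both cases the segments are disjoint.

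In particular, each orbit of walls projects to a two-sided track in $K$, and distinct non-crossing orbits give disjoint tracks.

\begin{lem}\label{lem:indep}
A set of pairwise non-crossing orbits has at most $6n$ members.
\end{lem}
\begin{proof}
Their tracks form a pattern in $K$. Two tracks in one band have lifts that define the same wall, so they represent the same orbit. Apply Lemma \ref{lem:kneser}.
\end{proof}

The next proposition is the heart of the section. The orbits $\alpha_i$ in it may cross one another arbitrarily, and so may the orbits $\beta_j$.

\begin{prop}\label{prop:chain}
Let $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N\in\cO$. Suppose that $\alpha_i\perp\beta_j$ for all $i<j$, and that $\alpha_i$ crosses $\beta_i$ for every $i$. Then $N\le16n$.
\end{prop}
\begin{proof}
Identify $\alpha_i$ with its track in $K$, and $\beta_j$ with a close parallel copy of its track. Then $\alpha_i\cap\beta_j=\emptyset$ for $i<j$, even if the two orbits coincide.

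\emph{Step 1: a separating pattern.} Consider sequences of closed polyhedral subsets
$$\emptyset=V_0,\ V_1,\ \dots,\ V_{N-1},\ V_N=K$$
such that
\begin{equation}\label{eq:V}
V_{t-1}\cup\alpha_t\subseteq\inte V_t,\qquad \beta_t\cap V_{t-1}=\emptyset\qquad(1\le t\le N).
\end{equation}
We require that the frontiers $\partial V_t$ be two-sided, avoid the vertex, be transverse to the edges, and meet each triangle in finitely many disjoint arcs and circles. Small nested regular neighbourhoods of the sets $\alpha_1\cup\dots\cup\alpha_t$ give such a sequence. Let $P=\bigcup_t\partial V_t$. Choose the sequence so as to minimise first the number of points of $P$ on the edges, and then the number of circles.

We claim that $P$ is a pattern. If not, some triangle contains a circle of $P$ or an arc of $P$ with both ends on one side. An innermost one, say in $\partial V_t$, cuts off a disc $D$ that contains no other part of $P$. A track that misses $\partial V_t$ also misses $D$, because its arcs join different sides of the triangle. So $D$ misses $\alpha_i$ for $i\le t$ and $\beta_j$ for $j>t$.

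If $D\subseteq V_t$, then $D$ misses $V_{t-1}$, and we remove a small neighbourhood of $D$ from $V_t$. Otherwise we add a small neighbourhood of $D$ to $V_t$; note that $D\subseteq\inte V_{t+1}$. Either operation preserves (\ref{eq:V}) and removes a circle or two points on an edge. This contradiction proves the claim.

\emph{Step 2: counting.} For each $t$, choose lifts $\tilde\alpha_t$ and $\tilde\beta_t$ whose walls cross, and a point $\tilde p_t\in\tilde\alpha_t\cap\tilde\beta_t$. Its image $p_t\in K$ lies in $\inte V_t\setminus V_{t-1}$. So the points $p_t$ lie in distinct components of $K\setminus P$, and at most $4n$ of them lie in thick components.

Suppose that $p_t$ lies in a band $B$. Say that a track of $\partial V_s$ has \emph{index} $s$. Call it \emph{high} if $s\ge t$ and \emph{low} if $s<t$. The tracks that bound the component of $p_t$ have index $t$ or $t-1$. Hence, if all tracks of $B$ are high, then $t$ is the least index in $B$. If all are low, then $t-1$ is the greatest index in $B$. By Lemma \ref{lem:kneser}, these cases account for at most $12n$ values of $t$.

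It remains to show that $B$ cannot contain tracks of both kinds. Suppose it does. The lift of $B$ through $\tilde p_t$ is a row of tracks with at least one track on each side of $\tilde p_t$. So we can choose in it a high track $\tau_1$ and a low track $\tau_2$ on opposite sides of $\tilde p_t$. Let $K_i$ be the component of $\wK\setminus\tau_i$ that does not contain $\tilde p_t$. There are no vertices between $\tau_1$ and $\tau_2$, so $G\subseteq K_1\cup K_2$.

By (\ref{eq:V}), the track $\tilde\alpha_t$ misses $\tau_1$. As it passes through $\tilde p_t$, it misses $K_1$, and so $K_1$ lies on one side of $\tilde\alpha_t$. Likewise, $K_2$ lies on one side of $\tilde\beta_t$. The other sides of $\tilde\alpha_t$ and $\tilde\beta_t$ then have no vertex in common. This contradicts the assumption that the two walls cross.
\end{proof}

\subsection{Covering the non-commutation relation}
Let $\Delta\subseteq\cO\times\cO$ be the set of pairs whose labels do not commute letterwise. It is symmetric and may contain pairs $(\alpha,\alpha)$. By (W2), $(\alpha,\beta)\in\Delta$ implies $\alpha\perp\beta$. The next lemma is where the bound on the product rank enters. Let $\mu$ be the three-colour Ramsey number $R(6n+1,6n+1,k+1)$.

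\begin{lem}\label{lem:match}
There do not exist $\mu$ pairs $(\alpha_i,\beta_i)\in\Delta$ such that $\alpha_i$ crosses $\beta_j$ for all $i\ne j$.
\end{lem}
\begin{proof}
Suppose they exist. Since $\alpha_i\perp\beta_i$, the $\alpha_i$ are pairwise distinct, and so are the $\beta_i$. Colour $\{i,j\}$ red if $\alpha_i\perp\alpha_j$, blue if it is not red and $\beta_i\perp\beta_j$, and green otherwise. By Lemma \ref{lem:indep}, there is no red or blue clique of size $6n+1$. So there is a green clique of size $k+1$.

For each $i$ in this clique, choose non-commuting letters $a_i\in\az(\ell(\alpha_i))$ and $b_i\in\az(\ell(\beta_i))$. For $i\ne j$ in the clique, each of $\alpha_i,\beta_i$ crosses each of $\alpha_j,\beta_j$. By (W2), $a_i$ and $b_i$ commute with $a_j$ and $b_j$. Hence $\GG$ has product rank greater than $k$, a contradiction.
\end{proof}

A \emph{rectangle} is a set $X\times Y\subseteq\cO\times\cO$ such that $\alpha\perp\beta$ for all $\alpha\in X$ and $\beta\in Y$.

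\begin{prop}\label{prop:cover}
The set $\Delta$ is contained in a union of at most $M=(2\mu)^{32n+1}$ rectangles.
\end{prop}
\begin{proof}
For $Z\subseteq\cO$, put $Z^\perp=\{\alpha\mid\alpha\perp\beta\text{ for all }\beta\in Z\}$. Call the sets of this form \emph{closed}. The set $\cO$ is closed, intersections of closed sets are closed, and $X^{\perp\perp}=X$ for closed $X$.

Given a chain $X_0\subsetneq\dots\subsetneq X_N$ of closed sets, choose $\alpha_i\in X_i\setminus X_{i-1}$ and an orbit $\beta_i\in X_{i-1}^\perp$ that crosses $\alpha_i$. Then $\alpha_i\perp\beta_j$ for $i<j$, so $N\le16n$ by Proposition \ref{prop:chain}. Let $\hgt X\le16n$ be the greatest length of a chain of closed subsets of $X$.

We prove, by induction on $r=\hgt X+\hgt Y$, that for closed sets $X$ and $Y$ the set $\Delta\cap(X\times Y)$ is covered by $(2\mu)^{r+1}$ rectangles. The case $X=Y=\cO$ is the proposition.

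Discard the pairs that lie in the two rectangles $Y^\perp\times Y$ and $X\times X^\perp$. Among the remaining pairs, choose a maximal family $(\alpha_i,\beta_i)$ such that $\alpha_i$ crosses $\beta_j$ for all $i\ne j$. By Lemma \ref{lem:match}, it has at most $\mu-1$ members. Every remaining pair $(\alpha,\beta)$ satisfies $\alpha\perp\beta_i$ or $\beta\perp\alpha_i$ for some $i$. This holds for members of the family because they lie in $\Delta$, and for the others by maximality. So the remaining pairs lie in the sets
$$(X\cap\{\beta_i\}^\perp)\times Y\qquad\text{and}\qquad X\times(Y\cap\{\alpha_i\}^\perp).$$
As $\beta_i\notin X^\perp$ and $\alpha_i\notin Y^\perp$, each of these has a smaller value of $r$. In particular, no pairs remain if $r=0$. Altogether we use at most $2+2(\mu-1)(2\mu)^r\le(2\mu)^{r+1}$ rectangles.
\end{proof}

\subsection{Reduction to bounded dimension}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
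\emph{Step 1: a graph product over a bounded graph.} Let $X_i\times Y_i$ be the rectangles from Proposition \ref{prop:cover}. Define a graph $\Theta$ on $\cO$ by joining distinct orbits $\alpha$, $\beta$ unless $(\alpha,\beta)$ or $(\beta,\alpha)$ lies in one of these rectangles. Crossing orbits are adjacent, and no adjacent pair lies in $\Delta$. So Proposition \ref{prop:factor} gives a factorisation $\varphi=\psi_1\theta_1$ through $\GG(\Theta)$.

Divide $\cO$ into at most $4^M$ classes according to membership in the sets $X_i$ and $Y_i$. Two distinct classes are either completely joined in $\Theta$ or not joined at all. Hence $\GG(\Theta)$ is a graph product of the subgroups $G_v$ generated by the classes $v$.

If $v\subseteq X_i\cap Y_i$ for some $i$, then $G_v$ is free. Otherwise we call $v$ \emph{abelian}. In this case $v\times v$ misses all the rectangles. So $G_v$ is free abelian and, as $v\times v$ misses $\Delta$,
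\begin{equation}\label{eq:ab}
\text{all the letters that occur in elements of $\psi_1(G_v)$ commute pairwise.}
\end{equation}

\emph{Step 2: bounding the abelian vertex groups.} For each $s\in S$ choose a reduced word for $\theta_1(s)$ in this graph product, and use its inverse for $s^{-1}$. Apply Lemma \ref{lem:gp} to each of the $n$ relators. For an abelian class $v$, let $U_v\le G_v$ be generated by the syllables that take part in the multiplications at $v$. It is free abelian of rank at most $2n$.

Put $G_v'=U_v*F_v$, where $F_v$ is a free group with one generator for each pair $\{g,g^{-1}\}\subseteq G_v\setminus U_v$ of syllables of the chosen words and their inverses. Lift the syllables that lie in $U_v$ to themselves, and lift each pair $g,g^{-1}$ to the corresponding generator of $F_v$ and its inverse. For the other classes put $G_v'=G_v$ and lift each syllable to itself.

Let $\GG'$ be the graph product of the groups $G_v'$ over the same graph. It is a partially commutative group of dimension at most $d=2n4^M$. There is a natural homomorphism $p:\GG'\to\GG(\Theta)$ that sends each lifted syllable back to the original one.

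Let $\theta'(s)\in\GG'$ be the word for $\theta_1(s)$ with all its syllables lifted. The shuffles, cancellations and multiplications of Lemma \ref{lem:gp} remain valid after lifting. So $\theta'$ respects the relators and defines a homomorphism $G\to\GG'$ with $p\theta'=\theta_1$.

The letters of $\GG'$ can be chosen so that letters lift to letters. Indeed, the letters of $G_v$ that lie in $U_v$ generate a direct summand of $G_v$, hence of $U_v$, and so they extend to a basis of $U_v$. In $F_v$ we only have to choose signs.

The map $\psi_1p$ is a substitution. Two adjacent letters of $\GG'$ either come from joined classes, whose labels commute letterwise, or lie in the same group $U_v$, in which case (\ref{eq:ab}) applies.

\emph{Step 3: conclusion.} By Theorem \ref{thm:dim}, we have $\theta'=\psi'\theta$, where $\theta:G\to\HH$, the group $\HH$ has at most
$$D(n,k)=C(3n,\,2n4^M)$$
letters, and $\psi'$ is a disjoint substitution. Then $\psi=\psi_1p\psi'$ is a substitution, and the factorisation $\varphi=\psi\theta$ respects letters.

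Finally, join any two letters of $\HH$ whose images under $\psi$ commute letterwise. All the properties obtained so far persist. The images of two non-commuting letters of $\HH$ now contain non-commuting letters of $\GG$. Therefore the product rank of $\HH$ is at most that of $\GG$.
\end{proof}

\begin{cor}
For every $k$, the universal theory of the class of partially commutative groups of product rank at most $k$ is decidable.
\end{cor}
\begin{proof}
By Theorem \ref{thm:rank}, if a finite system of equations and inequations has a solution in some group of the class, then it has one in a group of the class with at most $D(n,k)$ letters, where $n$ is computed from the system. There are finitely many such groups, and solvability in each of them is decidable, see \cite{DM}, \cite{DL}.
\end{proof}

\section{Unbounded product rank}\label{sec:lower}

We now show that the dependence on $k$ in Theorem \ref{thm:rank} cannot be removed, even if $\psi$ is allowed to be an arbitrary homomorphism. Let $G=\langle x,y,z,t\mid[x,y][z,t]\rangle$.

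\begin{prop}\label{prop:lower}
Let $\GG$ have product rank at least $k$. There is a homomorphism $\varphi:G\to\GG$ such that, if $\varphi$ factors through a partially commutative group with $N$ letters, then $k\le5\cdot2^N$.
\end{prop}

The cup product makes $V=H^1(G;\Q)$ a four-dimensional symplectic space.

\begin{lem}\label{lem:lagr}
There are Lagrangian planes $L_1,L_2,\dots$ in $V$ such that every subspace of dimension at most two meets at most five of them non-trivially.
\end{lem}
\begin{proof}
In a symplectic basis $e_1,e_2,f_1,f_2$, let $L_i$ be spanned by $(1,0,i,i^2)$ and $(0,1,i^2,i^4)$. It is the graph of a symmetric matrix, so it is Lagrangian. It suffices to consider a plane, with Pl\"ucker coordinates $p_{rs}$ say. It meets $L_i$ non-trivially if and only if
$$p_{34}-p_{14}\,i+(p_{13}-p_{24})\,i^2+p_{23}\,i^4+p_{12}\,(i^5-i^4)=0.$$
If this polynomial in $i$ were zero, the relation $p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=0$ would force all the $p_{rs}$ to vanish. So it has at most five roots.
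\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
The epimorphism $G\to F_2$ that kills $y$ and $t$ pulls $H^1(F_2;\Q)$ back to a Lagrangian plane. Automorphisms of $G$ induce all of $\mathrm{Sp}_4(\Z)$, which acts transitively on the rational Lagrangian planes. So for each $i$ there is an epimorphism $\varphi_i:G\to F_2$ such that $\varphi_i^*$ has image $L_i$. Let
$$\varphi=(\varphi_1,\dots,\varphi_k):G\to F_2^k\le\GG,$$
where $F_2^k$ is a canonical parabolic subgroup.

Suppose that $\varphi$ factors through $\theta:G\to\GG(\Theta)$, where $\Theta$ has $N$ vertices. Retracting $\GG$ onto the $i$-th factor, we get $\varphi_i=\psi_i\theta$ for some $\psi_i:\GG(\Theta)\to F_2$. For a set $Q$ of letters of $\GG(\Theta)$, let $V_Q\le V$ be the image under $\theta^*$ of the space of classes that vanish on all letters outside $Q$. If $Q$ and $Q'$ are disjoint and no edge joins them, then the classes concerned are pulled back from the two factors of the retract $\langle Q\rangle*\langle Q'\rangle$. So $V_Q$ is orthogonal to $V_{Q'}$.

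Fix $i$, and consider the full subgraph of $\Theta$ on the letters not killed by $\psi_i$. Commutation is transitive on the non-trivial elements of $F_2$. Hence, for each component $Q$ of this subgraph, there are $w_Q\in F_2$ and integers $\lambda_Q(a)$ such that $\psi_i(a)=w_Q^{\lambda_Q(a)}$ for all $a\in Q$. Extend $\lambda_Q$ by zero to a cohomology class of $\GG(\Theta)$.

The classes $\lambda_Q$ span a space that contains the image of $\psi_i^*$. So the vectors $\theta^*\lambda_Q\in V_Q$ span a subspace that contains $L_i$. These vectors are pairwise orthogonal, so this subspace is isotropic and equals $L_i$. Thus $V_Q\cap L_i\ne0$ for at least two components $Q$. The two spaces $V_Q$ are orthogonal, so one of them has dimension at most two.

We have found, for each $i\le k$, a set $Q$ with $\dim V_Q\le2$ and $V_Q\cap L_i\ne0$. By Lemma \ref{lem:lagr}, each of the $2^N$ sets $Q$ serves at most five values of $i$.
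\end{proof}

\section{The uniform solution tree and the main theorem}\label{sec:main}

Let $\GG_0$ be a finitely generated partially commutative group. It plays the role of the group of coefficients, and is trivial in the coefficient-free case. Let $G$ be a $\GG_0$-group, and let $\cC$ be a class of partially commutative groups, each of which contains $\GG_0$ as a canonical parabolic subgroup.

\begin{defn}
A \emph{Makanin-Razborov diagram of $G$ over $\cC$} is a finite rooted tree with the following data.
\begin{enumerate}
\item Each vertex $v$ carries a finitely generated $\GG_0$-group and a group $A_v$ of its $\GG_0$-automorphisms. The root carries $G$. Each edge carries a $\GG_0$-homomorphism, directed away from the root.
\item The group at a leaf $w$ is a partially commutative group $\GG_w$. It comes with a canonical parabolic subgroup $\HH_w\ge\GG_0$ and a set of associated solutions $\GG_w\to\HH_w$ of the kind described in Theorem \ref{thm:CK}.
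\end{enumerate}
It is required that, for every $\GG\in\cC$, the set $\Hom_{\GG_0}(G,\GG)$ consist exactly of the maps
\begin{equation}\label{eq:comp}
\psi\,\lambda\,\sigma_r\pi_r\cdots\sigma_1\pi_1.
\end{equation}
Here $\pi_1,\dots,\pi_r$ label the edges of a path $v_0\to\dots\to v_r=w$ from the root to a leaf, $\sigma_i\in A_{v_i}$, the map $\lambda$ is a solution associated to $w$, and $\psi:\HH_w\to\GG$ is a substitution that is the identity on $\GG_0$.
\end{defn}

\begin{thm}\label{thm:main}
Let $k$ and $d$ be non-negative integers.
\begin{enumerate}
\item Every finitely presented $\GG_0$-group has a Makanin-Razborov diagram over the class of all partially commutative groups of product rank at most $k$ that contain $\GG_0$ as a canonical parabolic subgroup.
\item Every finitely generated $\GG_0$-group has a Makanin-Razborov diagram over the class of all partially commutative groups of dimension at most $d$ that contain $\GG_0$ as a canonical parabolic subgroup.
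\item Let $\GG_0=1$. Every finitely presented group has a Makanin-Razborov diagram over a class $\cC$ if and only if the product rank is bounded on $\cC$.
\end{enumerate}
In {\rm(1)} and {\rm(2)} the groups $A_v$ are recursive. If the group is given by a finite presentation, the diagram can be effectively constructed from this presentation, $\GG_0$ and the bound.
\end{thm}
\begin{proof}
Choose a finite generating set $S$ of $G$ that contains the letters of $\GG_0$. In case (1), let it be the generating set of a triangular presentation with $n$ relators, and put $N=D(n,k)$. In case (2), put $N=C(|S|,d)$.

Up to renaming letters, there are finitely many partially commutative groups $\HH$ that have at most $N$ letters and contain $\GG_0$ as a canonical parabolic subgroup. For each of them form the $\HH$-group $\widehat G_\HH=G*_{\GG_0}\HH$. Restriction to $G$ identifies $\Hom_\HH(\widehat G_\HH,\HH)$ with $\Hom_{\GG_0}(G,\HH)$.

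Take the disjoint union of the trees $T_{\sol}(\widehat G_\HH,\HH)$ from Theorem \ref{thm:CK}. Add a new root that carries $G$, and join it to each old root by an edge that carries the natural map $G\to\widehat G_\HH$. For a leaf $w$ of $T_{\sol}(\widehat G_\HH,\HH)$ put $\HH_w=\HH$. Vertices that have no group of automorphisms yet are given the trivial one. The resulting tree is finite and does not depend on the target group. If $G$ is given by a finite presentation, every step of the construction is effective.

Every map of the form (\ref{eq:comp}) is a $\GG_0$-homomorphism from $G$ to $\GG$. Conversely, let $\GG$ lie in the given class and let $\varphi\in\Hom_{\GG_0}(G,\GG)$. By Theorem \ref{thm:rank} or Theorem \ref{thm:dim}, there is a factorisation $\varphi=\psi\theta$ through a group $\HH$ with at most $N$ letters, which respects letters and in which $\psi$ is a substitution.

For each letter $a$ of $\GG_0$, the element $\theta(a)$ is a letter and $\psi\theta(a)=a$. So the letters $\theta(a)$ are distinct, and two of them commute exactly when the corresponding letters of $\GG_0$ do. We identify the canonical parabolic subgroup that they generate with $\GG_0$. Then $\HH$ is one of the groups listed above, and both $\theta$ and $\psi$ are $\GG_0$-homomorphisms. Applying Theorem \ref{thm:CK} to $\theta$, we write $\varphi$ in the form (\ref{eq:comp}). This proves (1) and (2).

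In (3), sufficiency is a special case of (1). If the group $G$ of Section \ref{sec:lower} has a diagram over $\cC$, then each of its homomorphisms to a member of $\cC$ factors through one of the finitely many groups $\HH_w$. By Proposition \ref{prop:lower}, the product rank is bounded on $\cC$.
\end{proof}

\end{document}
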